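\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Quantum Memory for Detection: How Much Is Enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider binary hypothesis testing between two quantum states, when the copies arrive one at a time at a detector that has unlimited classical memory but only a $d$-dimensional quantum memory. We study the optimal Type II error exponent under a Neyman-Pearson criterion. We show that when the relative entropy is finite and the states do not commute, no finite $d$ attains the exponent of the quantum Stein lemma, and that the shortfall is of order $1/d^2$, up to logarithmic factors. Thus, $(\frac12+o(1))\log_2(1/\epsilon)$ qubits are necessary and sufficient for coming within $\epsilon$ of that exponent, in every fixed dimension. The strategy that achieves this keeps one coherent counter, fuses 1-bit local decisions, and stores only $O(\log\log n)$ classical bits while processing $n$ copies.
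\end{abstract}

\section{Introduction}

Work on the error exponents of quantum detection has concentrated on two kinds of detector: one that measures all of its copies jointly, and one that measures each copy on arrival and keeps only classical data. Much less is known about detectors that keep a few qubits between arrivals. We determine, up to logarithmic factors, how the optimal exponent depends on the size of this quantum memory.

The problem of deciding between two states $\rho$ and $\sigma$ goes back to Helstrom \cite{Hel}. Given $n$ copies, and a bound on the Type I error probability, one seeks to minimize the error exponent\footnote{Logarithms are natural unless a base is shown. Error exponents are negative, and smaller is better.}
\[
g=\limsup_{n\to\infty}\frac1n\log\beta_n ,
\]
where $\beta_n$ is the Type II error probability. The quantum Stein lemma of Hiai and Petz \cite{HP} and Ogawa and Nagaoka \cite{ON} states that the optimum over all joint measurements is $-D$, where $D=\tr\rho(\log\rho-\log\sigma)$. If the copies are measured one at a time, even adaptively, then $D$ is replaced by the measured relative entropy \cite{Hay09}. The latter is strictly smaller when $\sigma$ is invertible and the states do not commute \cite{Petz,BFT}.

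A small quantum memory can be remarkably effective. Blume-Kohout, Croke and Zwolak \cite{BCZ} show that a single qubit suffices for the optimal discrimination of two pure states, for every $n$. For mixed states of dimension $r$, the block measurements of \cite{HP,Hay01} can be combined with a sequential Schur transform \cite{BCH,CM}. This comes within $\epsilon$ of the Stein exponent using about $\binom r2\log_2(1/\epsilon)$ qubits. Lower bounds on quantum memory are known for learning problems in which the dimension grows and the error probability is constant \cite{CCHL}, but these do not constrain the exponent of a fixed pair of states. To our knowledge, it has remained open whether some finite memory attains $-D$, and, if not, how fast the memory must grow as $\epsilon\to0$.

The final fusion step of our strategy uses an idea of Tay, Tsitsiklis and Win \cite{TTW}, who study classical sensor trees. They observe that, under a Neyman-Pearson criterion, a group of observations can be compressed drastically, provided that the compression is centered on the group's typical behavior under the null hypothesis. Atypical groups are flagged by one bit and dealt with at the next level. Each relay then costs a bounded amount in a log-moment generating function, so that the loss in the exponent is governed by the number of relays per observation. Conversely, a fixed loss of divergence at a positive fraction of the nodes strictly worsens the exponent. In our setting, the conversion of quantum data into classical data resembles a relay. The main question is how many copies a $d$-dimensional memory can absorb between two such conversions.

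We show that the answer is about $d^2$. A counter that is confined to the values typical under $\rho$ absorbs $k$ copies in dimension $\sqrt k\,(\log k)^{3/2}$, up to a constant, at a total cost of $O(\log^2k)$. In the other direction, every detector loses a fixed amount of divergence on each stretch of $O(d^2)$ copies, regardless of what its memory already contains. The resulting number of qubits has leading coefficient $1/2$, independently of $r$.

Several of our tools have precedents. Measuring the total value of $-\log\sigma$ first, and testing for typicality under $\rho$ afterwards, follows \cite{HP}. The counter is a von Neumann pointer \cite{vN}. We reduce its back-action by coherent feedback \cite{Llo}, with the gains of a Robbins-Monro scheme \cite{RM}, and we discretize it by an all-pass fractional delay filter (cf.\ \cite{LVKL}). The converse adapts the complex interpolation arguments of \cite{Bei,Wil,JRSWW}. It also uses the fact, familiar from the compression of quantum clocks \cite{YCH}, that $k$ copies of a rotating state pass through about $\sqrt k$ distinguishable positions.

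Section \ref{s:model} describes the model. Section \ref{s:NP} formulates the Neyman-Pearson problem, gives some examples, and states the main results. Section \ref{s:block} constructs and analyzes a strategy for one block of copies. Section \ref{s:opt} proves the main results, and Section \ref{s:concl} concludes.

\section{Problem Formulation}\label{s:model}

\subsection{Observations}

We are given two density matrices $\rho$ and $\sigma$ on $\C^r$. A detector receives $n$ systems in sequence. Their joint state is $\rho^{\otimes n}$ under hypothesis $H_0$, and $\sigma^{\otimes n}$ under hypothesis $H_1$. We write $\P_j$ and $\E_j$ for probability and expectation under $H_j$. The symbol $\|\cdot\|_a$ denotes the Schatten $a$-norm, and $\|\cdot\|$ denotes the operator norm or the norm of a vector. Powers of a positive semidefinite matrix are taken on its support.

\subsection{Strategies}

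The detector has a quantum register $\C^d$ and a classical record, which is initially empty. When copy $i$ arrives, the detector applies an instrument that may depend on $i$, on $n$, and on the record. An instrument is a finite family of completely positive maps, from operators on $\C^d\otimes\C^r$ to operators on $\C^d$, whose sum preserves the trace. The outcome is appended to the record. After the last copy, a binary measurement of the register, which may depend on the record, selects a hypothesis. The initial state of the register, the instruments, and the final measurement form a \emph{strategy with memory $d$}.

Only the quantum data carried from one arrival to the next is counted. There is no limit on the workspace used within a step. Under either hypothesis, the joint state of the record and the register is block diagonal, with one $d\times d$ block for each value of the record. We say that a channel has a \emph{$d$-block output} if all of its outputs are of this form, with respect to a fixed decomposition.

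\section{The Neyman-Pearson Problem}\label{s:NP}

Fix $\alpha\in(0,1)$. A strategy is \emph{admissible} if it selects $H_1$ with probability at most $\alpha$ under $H_0$. Let $\beta^*_{n,d}$ be the infimum of the probability of selecting $H_0$ under $H_1$, over admissible strategies with memory $d$, and let
\[
g^*_d=\limsup_{n\to\infty}\frac1n\log\beta^*_{n,d}.
\]
The sequence $g^*_d$ is nonincreasing, and $g^*_d\geq-D$ by the quantum Stein lemma.

\subsection{Motivating Examples}

\begin{Example}\label{e:comm}
Suppose that $\rho$ and $\sigma$ commute. Measuring each copy in a common eigenbasis loses nothing, and the classical Stein lemma gives $g^*_1=-D$. \hfill$\square$
\end{Example}

\begin{Example}\label{e:schur}
A joint measurement of $k$ copies can attain the relative entropy $kD-O(\log k)$ \cite{HP,Hay01}. The Schur transform can be applied one copy at a time, keeping only an irreducible representation of the unitary group, whose dimension is at most $(k+1)^{r(r-1)/2}$ \cite{BCH,CM}. Repeating this on successive blocks shows that $g^*_d+D=O(d^{-2/(r(r-1))}\log d)$. For qubits, this is $O(\log d/d)$, and the bound deteriorates quickly as $r$ grows. \hfill$\square$
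\end{Example}

The next example is only a guide to our construction.

\begin{Example}\label{e:pointer}
Suppose that we add the value of $-\log\sigma$ for each copy to a quantum counter, and then measure the copy in an eigenbasis of $\rho$. Under $H_0$, the centered sum over $k$ copies has size about $\sqrt k$, so a short counter should do. However, the counter rotates each copy by an angle equal to its own momentum. If the counter starts in a sharp position, its momentum is widely spread, and the entropy of every outcome rises by a constant. If it starts with a narrow momentum, its final reading is imprecise. We will start with a fairly sharp position, and let the copies themselves narrow the momentum as they pass. \hfill$\square$
\end{Example}

\subsection{Assumptions}

\begin{Assumption}\label{a:1}
The matrix $\sigma$ is invertible.
\end{Assumption}

\begin{Assumption}\label{a:2}
We have $\rho\sigma\neq\sigma\rho$.
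\end{Assumption}

Only trivial cases are excluded. If the support of $\sigma$ contains that of $\rho$, we may restrict to it. If it does not, then testing each copy for the kernel of $\sigma$ gives $\beta^*_{n,1}=0$ for large $n$. The commuting case is covered by Example \ref{e:comm}.

\subsection{Main Results}

\begin{Theorem}\label{t:main}
Suppose that Assumptions \ref{a:1}-\ref{a:2} hold. There are constants $c,C>0$, depending only on $\rho$ and $\sigma$, for which the following is true for every $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item For all $d\geq1$, we have $g^*_d\geq-D+c/d^2$.
\item For all $d\geq2$, we have $g^*_d\leq-D+C(\log d)^5/d^2$. This bound is achieved by strategies whose Type I error probability tends to zero, and which keep only $\log_2\log n+O_d(1)$ bits of the record.
\item Let $q(\epsilon)$ be the least integer $q$ with $g^*_{2^q}\leq-D+\epsilon$. As $\epsilon\to0$,
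\[
\tfrac12\log_2\tfrac1\epsilon-O(1)\ \leq\ q(\epsilon)\ \leq\
\tfrac12\log_2\tfrac1\epsilon+\tfrac52\log_2\log\tfrac1\epsilon+O(1).
\]
\end{enumerate}
\end{Theorem}

Part (ii) is proved in Proposition \ref{p:upper}, and part (i) in Proposition \ref{p:lower}. Part (iii) follows from the first two. From now on, Assumptions \ref{a:1}-\ref{a:2} are in force, and $C$ denotes a constant that depends only on $\rho$ and $\sigma$ and may change from line to line.

\section{Error Bounds for a Single Block}\label{s:block}

In this section, we show how to turn a block of $k$ copies into a classical score, using a register of dimension roughly $\sqrt k$. We first describe an ideal, infinite-dimensional pointer, and then replace it by a finite one. The three lemmas of this section are proved in the Appendix.

Let $m=-\tr\rho\log\sigma$ and $S=-\tr\rho\log\rho$, so that $D=m-S$. Let
\[
L=-\log\sigma-mI=\sum_x s_x\proj{x},
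\]
where $\{|x\rangle\}$ is an eigenbasis of $\sigma$. Then $\tr\rho L=0$. By Assumption \ref{a:2}, the Hermitian matrix $B=-\ii[L,\rho]$ is nonzero. Define
\[
A=-\frac{2B}{\tr B^2},\qquad f(p)=\tr\big(Ae^{-\ii pL}\rho\, e^{\ii pL}\big).
\]
We have $f(0)=0$ and $f'(0)=-2$. Hence, there is some $p_0\in(0,1/2]$ such that
\begin{equation}\label{eq:drift}
1\leq-f(p)/p\leq3,\qquad 0<|p|\leq p_0 .
\end{equation}

Let $\kappa\geq10$ be a large constant, depending only on $\rho$ and $\sigma$. We take $k$ large, and set
\[
b=\kappa\log k,\qquad \gamma_i=\frac1{b+i},\qquad
W=\kappa\sqrt{k\log k},\qquad h=\frac1{\log k}.
\]
Finally, let $\{|y\rangle\}$ be an eigenbasis of $\rho$, and let
\[
K=-\log\Big[\Big(1-\frac1k\Big)\rho+\frac{I}{kr}\Big]=\sum_yK(y)\proj{y}.
\]
Note that
\begin{equation}\label{eq:K}
\sum_ye^{-K(y)}=1,\qquad 0\leq K(y)\leq\log(kr),\qquad \tr\rho K\leq S+2/k .
\end{equation}

\subsection{An Ideal Pointer}

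The ideal pointer has state space $L^2(\Real)$, with position $Q$ and momentum $P=-\ii\,\mathrm{d}/\mathrm{d}q$. It starts in the state $\psi_0(q)=(2\pi b)^{-1/4}e^{-q^2/(4b)}$. When copy $i$ arrives, we apply to the pointer and the copy the unitary
\[
V_i=R_iU,\qquad\text{where}\quad U=e^{-\ii P\otimes L},\quad R_i=e^{\ii\gamma_iQ\otimes A}.
\]
We then measure the copy in the basis $\{|y\rangle\}$, and obtain an outcome $y_i$. The factor $U$ adds $L$ to the position. The factor $R_i$ leaves the position alone and, in view of \eqref{eq:drift}, pushes the momentum towards zero.

Let $Q_i$ and $P_i$ be random variables distributed as the position and the momentum of the pointer after step $i$, under $H_0$.

\begin{Lemma}\label{l:ideal}
If $\kappa$ is large enough, then the following hold for all large $k$.
\begin{enumerate}[(i)]
\item For $0\leq i\leq k$, we have $\P(|Q_i|>W/2)\leq k^{-20}$ and $\P(|P_i|>1/2)\leq k^{-20}$.
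\item We have $\E[Q_k]=0$ and $\E[|Q_k|^3]\leq Ck^{3/2}$.
\item We have $\E_0\big[\sum_{i=1}^kK(y_i)\big]\leq kS+C\log^2k$.
\end{enumerate}
\end{Lemma}

\subsection{A Finite Pointer}

We now restrict the position to the grid $h\Z$. The numbers $s_x$ need not lie on this grid, and rounding them at every step would cost too much. The next lemma provides a substitute for a shift by $s$. It is accurate at small momenta, and it has exactly the right norm in an exponentially weighted space.

\begin{Lemma}\label{l:shift}
Let $s\in\Real$ and $0<h\leq1$. There is a sequence $(c_j)_{j\in\Z}$ with the following properties.
\begin{enumerate}[(i)]
\item Convolution with $(c_j)$ is unitary on $\ell^2(\Z)$, and convolution with $(c_je^{jh/2})$ has norm $e^{s/2}$.
\item The function $u(p)=\sum_jc_je^{-\ii jhp}$ satisfies $|u(p)-e^{-\ii sp}|\leq C'e^{-2\pi^2/h}$ for all $p\in[-2,2]$, where $C'$ is an absolute constant.
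\end{enumerate}
\end{Lemma}

Let $U_x$ be the unitary given by Lemma \ref{l:shift} for $s=s_x$. On $\ell^2(\Z)$, let $\hat Q$ be multiplication by $jh$, and let $\Pi$ be the projection onto the coordinates with $|jh|\leq W$. The register is the range of $\Pi$, and has dimension
\begin{equation}\label{eq:dk}
d_k=2\lfloor W/h\rfloor+1\leq C\sqrt k\,(\log k)^{3/2}.
\end{equation}
It starts in the unit vector $\phi_0$ proportional to $(\psi_0(jh))_{|jh|\leq W}$. When copy $i$ arrives, we do the following.
\begin{enumerate}[(a)]
\item Apply the instrument with Kraus operators $\hat U=\sum_x\Pi U_x\Pi\otimes\proj x$ and $(I-\hat U^\dagger\hat U)^{1/2}$. The second outcome is an \emph{alarm}, after which we ignore the rest of the block.
\item Apply $\hat R_i=e^{\ii\gamma_i\hat Q\otimes A}$.
\item Measure the copy in the basis $\{|y\rangle\}$, and record the outcome $y_i$.
\end{enumerate}
After step $k$, we measure $\hat Q$, obtain an outcome $q$, and reset the register. The alarm is a 1-bit test of whether the running sum has left the range that is typical under $H_0$. Let $\mathcal G$ be the event that there is no alarm, and let $c_0=\langle\phi_0|e^{\hat Q}|\phi_0\rangle$.

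\begin{Lemma}\label{l:finite}
For all large $k$, we have $1\leq c_0\leq4e^{b/2}$, and
\[
\P_0(\mathcal G)\geq1-Ck^{-9},\qquad
\big|\E_0[q\,;\mathcal G]\big|\leq1,\qquad
\E_0\Big[\sum_{i=1}^kK(y_i)\,;\mathcal G\Big]\leq kS+C\log^2k .
\]
\end{Lemma}

The \emph{score} of the block is $Y=0$ if there is an alarm, and otherwise
\[
Y=\Big\lfloor km+q-\sum_{i=1}^kK(y_i)-\log(c_0d_k)\Big\rfloor .
\]

\begin{Proposition}\label{p:block}
For all large $k$, we have $|Y|\leq Ck\log k$, and
\[
\E_1\big[e^Y\big]\leq2,\qquad \E_0[Y]\geq kD-C\log^2k .
\]
\end{Proposition}

\begin{IEEEproof}
The bounds on $|Y|$ and $\E_0[Y]$ follow from \eqref{eq:K}, \eqref{eq:dk} and Lemma \ref{l:finite}, since $\log(c_0d_k)\leq C\log k$.

Now suppose that $H_1$ holds. Let $G=e^{-\hat Q}$, viewed as an operator on the register, and let $\hat U_x=\Pi U_x\Pi$. The matrix $G^{-1/2}\hat U_xG^{1/2}$ is a compression of the weighted convolution in Lemma \ref{l:shift}(i). Its norm is thus at most $e^{s_x/2}$, which means that $\hat U_xG\hat U_x^\dagger\leq e^{s_x}G$. Since $\sigma=\sum_xe^{-m-s_x}\proj x$, we obtain
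\[
\hat U(G\otimes\sigma)\hat U^\dagger\leq e^{-m}\,G\otimes I .
\]
The right-hand side commutes with $\hat R_i$. Therefore, if the unnormalized state of the register is at most $aG$ before a step, it is at most $ae^{-m}G$ after the step, for each outcome $y_i$ with no alarm. Initially, $\proj{\phi_0}\leq c_0G$. It follows that every sequence of outcomes satisfies
\[
\P_1(\mathcal G,y_1,\ldots,y_k,q)\leq c_0e^{-km-q}.
\]
Summing over the outcomes and using \eqref{eq:K}, we get
\[
\E_1\big[e^Y;\mathcal G\big]\leq\sum_q\ \sum_{y_1,\ldots,y_k}\frac1{d_k}\prod_{i=1}^ke^{-K(y_i)}=1 .
\]
The alarm contributes at most $1$ to $\E_1[e^Y]$.
\end{IEEEproof}

\section{Optimal Error Exponent}\label{s:opt}

\subsection{An Upper Bound}

We combine the scores in the manner of \cite{TTW}. Each group of blocks is reduced to one bit, using a threshold next to the mean under $H_0$, and the bits are fused by a unanimity rule.

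\begin{Proposition}\label{p:upper}
Part (ii) of Theorem \ref{t:main} holds.
\end{Proposition}

\begin{IEEEproof}
Fix a large $k$. Let $\mu=\E_0[Y]$, and let $M$ be the bound on $|Y|$ in Proposition \ref{p:block}. Divide the copies into groups of $N=\lceil4M^2\log n\rceil$ blocks, and discard any incomplete group. The scores are independent under either hypothesis, because the register is reset after each block. A group \emph{passes} if the sum of its scores is at least $N(\mu-1)$. We select $H_0$ iff all groups pass.

Under $H_0$, Hoeffding's inequality shows that a group fails with probability at most $e^{-N/(2M^2)}\leq n^{-2}$. The Type I error probability is therefore at most $1/n$. Under $H_1$, the Markov inequality and Proposition \ref{p:block} show that a group passes with probability at most $2^Ne^{-N(\mu-1)}\leq e^{-N(\mu-2)}$. There are $\lfloor n/(kN)\rfloor$ groups, so that
\[
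g^*_{d_k}\leq-\frac{\mu-2}{k}\leq-D+\frac{C\log^2k}{k}.
\]
For large $d$, Eq.\ \eqref{eq:dk} allows us to choose $k$ of order $d^2/(\log d)^3$ with $d_k\leq d$. This gives the claimed bound. The finitely many remaining values of $d$ are covered by increasing $C$, since always selecting $H_0$ has exponent zero.

The strategy needs to remember the outcome counts in the current block, an alarm bit, the integer sum of the scores in the current group, and whether any group has failed. For fixed $k$, these take $O(\log n)$ values in total.
\end{IEEEproof}

\subsection{The Loss Incurred on a Block}

We now show that every strategy loses a fixed amount of divergence on $O(d^2)$ copies. For $\theta\in(0,1)$, and for states $\varrho,\varsigma$ such that the support of $\varsigma$ contains that of $\varrho$, let
\[
D_\theta(\varrho\|\varsigma)=\frac1\theta\log\big\|\varsigma^{-\theta/2}\varrho\,\varsigma^{-\theta/2}\big\|_{1/(1-\theta)} .
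\]
This is the sandwiched R\'enyi divergence of order $1/(1-\theta)$. It is additive over tensor products, it does not increase under channels, and $D_\theta(\rho\|\sigma)\to D$ as $\theta\to0$ \cite{MDSFT,WWY,Bei}.

We will use Hirschman's form of the three lines theorem \cite{Hir,JRSWW}. If $F$ is bounded and continuous on the strip $0\leq\operatorname{Re}z\leq1$, and analytic in its interior, then
\begin{equation}\label{eq:hir}
\log|F(\theta)|\leq(1-\theta)\int\nu^0_\theta(t)\log|F(\ii t)|\ud t+\theta\int\nu^1_\theta(t)\log|F(1+\ii t)|\ud t,
\end{equation}
where $\nu^0_\theta$ and $\nu^1_\theta$ are the probability densities
\[
\nu^0_\theta(t)=\frac{\sin\pi\theta}{2(1-\theta)(\cosh\pi t-\cos\pi\theta)},\qquad
\nu^1_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)} .
\]
For $\theta\leq1/2$, we have $\nu^1_\theta(t)\leq\pi e^{-\pi|t|}$.

We also need a family of tests that locate a rotated state. Let $\rho_\theta$ be the density matrix proportional to $(\sigma^{-\theta/2}\rho\,\sigma^{-\theta/2})^{1/(1-\theta)}$.

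\begin{Lemma}\label{l:tests}
There are $\theta_0\in(0,1/2]$ and $C_0<\infty$, depending only on $\rho$ and $\sigma$, with the following property. For all $0<\theta\leq\theta_0$ and $k\geq1$, there are operators $0\leq T_t\leq I$ on $k$ copies, indexed by $t\in\Real$, such that
\[
\tr\Big[T_t\big(\sigma^{\ii t/2}\rho_\theta\,\sigma^{-\ii t/2}\big)^{\otimes k}\Big]\geq\frac78,
\qquad
\int\nu^1_\theta(t)\,T_t\ud t\leq\frac{C_0}{\sqrt k}\,I .
\]
\end{Lemma}

\begin{IEEEproof}
By Assumption \ref{a:2}, there are $x,x'$ with $s_x\neq s_{x'}$ and $\langle x'|\rho|x\rangle\neq0$. Let $a_\theta=\langle x'|\rho_\theta|x\rangle$. Since $\rho_\theta\to\rho$ as $\theta\to0$, we can choose $\theta_0$ so that $|a_\theta|\geq|\langle x'|\rho|x\rangle|/2$ for $\theta\leq\theta_0$.

Measure each copy with the four operators
\[
\tfrac14\big(I+\bar\zeta\,|x\rangle\langle x'|+\zeta\,|x'\rangle\langle x|\big),\qquad\zeta\in\{1,\ii,-1,-\ii\}.
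\]
In the state $\sigma^{\ii t/2}\rho_\theta\sigma^{-\ii t/2}$, the outcome $\zeta$ has mean $a_\theta e^{\ii\lambda t}$, where $\lambda=(s_x-s_{x'})/2\neq0$. Let $Z$ be the average of the $k$ outcomes, and let $T_t$ be the operator associated with the event $|Z-a_\theta e^{\ii\lambda t}|\leq\sqrt{8/k}$. The first inequality is Chebyshev's.

For each value of $Z$, the set of $t$ for which this event occurs has period $2\pi/|\lambda|$, and has length at most $C/\sqrt k$ in each period. Since $\nu^1_\theta(t)\leq\pi e^{-\pi|t|}$, its $\nu^1_\theta$-measure is at most $C_0/\sqrt k$. Summing over the outcomes gives the second inequality.
\end{IEEEproof}

In the next lemma, $\chi_0$ and $\chi_1$ represent whatever the detector already holds. It is important that they are arbitrary.

\begin{Lemma}\label{l:loss}
Let $0<\theta\leq\theta_0$ and $k\geq(16C_0d)^2$. Let $\chi_0,\chi_1$ be states of any finite-dimensional system, with the support of $\chi_1$ containing that of $\chi_0$. Let $\varrho=\chi_0\otimes\rho^{\otimes k}$ and $\varsigma=\chi_1\otimes\sigma^{\otimes k}$. If the channel $\mathcal N$ has a $d$-block output, then
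\[
D_\theta\big(\mathcal N(\varrho)\,\|\,\mathcal N(\varsigma)\big)\leq D_\theta(\varrho\|\varsigma)-\frac1{64}.
\]
\end{Lemma}

\begin{IEEEproof}
By restricting the input space, we may assume that $\varsigma$ is invertible. Let $\hat\varrho=\mathcal N(\varrho)$ and $\hat\varsigma=\mathcal N(\varsigma)$. Define positive numbers $\Lambda,\hat\Lambda$ and density matrices $\omega,\hat\omega$ by
\[
\varsigma^{-\theta/2}\varrho\,\varsigma^{-\theta/2}=\Lambda\,\omega^{1-\theta},\qquad
\hat\varsigma^{-\theta/2}\hat\varrho\,\hat\varsigma^{-\theta/2}=\hat\Lambda\,\hat\omega^{1-\theta}.
\]
The loss that we wish to bound is $\theta^{-1}\log(\Lambda/\hat\Lambda)$. The state $\omega$ is the tensor product of $\rho_\theta^{\otimes k}$ with a state of the first system, and $\hat\omega$ is block diagonal.

Let $V$ be a Stinespring isometry for $\mathcal N$, and define
\[
v(z)=\big(\hat\omega^{z/2}\hat\varsigma^{-z/2}\otimes I\big)\,V\,\varsigma^{z/2}\,\omega^{(1-z)/2},
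\]
where $I$ acts on the environment. This function is entire, and bounded on the strip. We have
\[
\|v(\theta)\|_2^2
=\tr\Big[\hat\omega^\theta\hat\varsigma^{-\theta/2}\,\mathcal N\big(\varsigma^{\theta/2}\omega^{1-\theta}\varsigma^{\theta/2}\big)\,\hat\varsigma^{-\theta/2}\Big]
=\hat\Lambda/\Lambda .
\]
Let $w=v(\theta)/\|v(\theta)\|_2$, $\omega'=w^\dagger w$, and $F(z)=\tr[w^\dagger v(z)]$. Then $\omega'$ is a state, and the loss equals $-(2/\theta)\log F(\theta)$. For any matrix $v$ of the same shape as $w$, and any $0\leq T\leq I$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\tr w^\dagger v|\leq\sqrt{\tr[T\omega']\tr[Tv^\dagger v]}+\sqrt{\tr[(I-T)\omega']\tr[(I-T)v^\dagger v]} .
\end{equation}
Let $\delta=\frac12\|\omega'-\omega\|_1$. We bound $F$ on the two edges of the strip.

On the left edge, the factors of $v(\ii t)$ to the left of $\omega^{(1-\ii t)/2}$ are contractions, so that $v(\ii t)^\dagger v(\ii t)\leq\omega$. Apply \eqref{eq:cs} with a projection $T$ for which $\tr[T(\omega'-\omega)]=\delta$. Using $\sqrt{aa'}+\sqrt{(1-a)(1-a')}\leq\sqrt{1-(a-a')^2}$ for $a,a'\in[0,1]$, we obtain
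\begin{equation}\label{eq:left}
|F(\ii t)|\leq\sqrt{1-\delta^2}.
\end{equation}

For the right edge, consider the Petz map
\[
\mathcal R(X)=\varsigma^{1/2}\mathcal N^\dagger\big(\hat\varsigma^{-1/2}X\hat\varsigma^{-1/2}\big)\varsigma^{1/2},
\]
which is positive and does not increase the trace of a positive operator. Let $\hat\omega_t=\hat\varsigma^{\ii t/2}\hat\omega\,\hat\varsigma^{-\ii t/2}$. Let $\Omega_t$ be the unitary that equals $\omega^{\ii t/2}$ on the support of $\omega$, and the identity on its kernel. Let $v_t$ be obtained from $v(1+\ii t)$ by replacing its last factor, $\omega^{-\ii t/2}$, with $\Omega_t^\dagger$. Since $w$ vanishes on the kernel of $\omega$, we have $F(1+\ii t)=\tr[w^\dagger v_t]$. Moreover,
\[
v_t^\dagger v_t=\Gamma_t\,\mathcal R(\hat\omega_t)\,\Gamma_t^\dagger,\qquad\text{where }\ \Gamma_t=\Omega_t\,\varsigma^{-\ii t/2}\ \text{ is unitary}.
\]
In particular, $\|v_t\|_2\leq1$ and $|F(1+\ii t)|\leq1$.

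We now use the form of the output. Both $\hat\varsigma$ and $\hat\omega$ are block diagonal, and the support of $\hat\varsigma$ contains that of $\hat\omega$. Hence, the trace $p_c$ of block $c$ of $\hat\omega_t$ does not depend on $t$. It follows that
\[
\hat\omega_t\leq\Xi\quad\text{for all }t,\qquad\text{where }\ \Xi=\bigoplus_cp_cI_d\ \text{ has trace }d .
\]
Extend the operators $T_t$ of Lemma \ref{l:tests} by the identity on the first system, and apply \eqref{eq:cs} to $v_t$, with $T=\Gamma_tT_t\Gamma_t^\dagger$. We have $\tr[T\omega]=\tr[T_t\,\varsigma^{\ii t/2}\omega\,\varsigma^{-\ii t/2}]\geq7/8$, and thus $\tr[(I-T)\omega']\leq\delta+1/8$. This gives
\begin{equation}\label{eq:right}
|F(1+\ii t)|\leq\sqrt{\tr[T_t\,\mathcal R(\Xi)]}+\sqrt{\delta+1/8},
\end{equation}
while Lemma \ref{l:tests} yields
\begin{equation}\label{eq:avg}
\int\nu^1_\theta(t)\tr[T_t\,\mathcal R(\Xi)]\ud t\leq\frac{C_0d}{\sqrt k}\leq\frac1{16}.
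\end{equation}

Suppose that $\delta\geq1/8$. Then \eqref{eq:hir} and \eqref{eq:left} give $\log F(\theta)\leq-(1-\theta)/128$, and the loss is at least $(1-\theta)/(64\theta)\geq1/64$. Suppose instead that $\delta<1/8$. Then \eqref{eq:hir}, \eqref{eq:right}, \eqref{eq:avg} and Jensen's inequality give $\log F(\theta)\leq\theta\log(\frac14+\frac12)$, and the loss is at least $2\log(4/3)>1/64$.
\end{IEEEproof}

\subsection{A Lower Bound}

\begin{Proposition}\label{p:lower}
Let $k=\lceil(16C_0d)^2\rceil$. For every $\alpha\in(0,1)$,
\[
\liminf_{n\to\infty}\frac1n\log\beta^*_{n,d}\geq-D+\frac1{64k}.
\]
In particular, part (i) of Theorem \ref{t:main} holds.
\end{Proposition}

\begin{IEEEproof}
Fix an admissible strategy, with Type II error probability $\beta_n$, and fix $0<\theta\leq\theta_0$. Let $\Delta_i$ be the divergence $D_\theta$ between the states, under $H_0$ and $H_1$, of the record and the register after $i$ steps. Assumption \ref{a:1} ensures that the supports are nested, and we have $\Delta_0=0$. Any $k$ consecutive steps form a channel with a $d$-block output. By Lemma \ref{l:loss} and additivity,
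\[
\Delta_{i+k}\leq\Delta_i+kD_\theta(\rho\|\sigma)-1/64 .
\]
Any remaining step adds at most $D_\theta(\rho\|\sigma)$. Hence, $\Delta_n\leq nD_\theta(\rho\|\sigma)-\lfloor n/k\rfloor/64$.

The final measurement does not increase $D_\theta$, so that $\Delta_n\geq\theta^{-1}\log[(1-\alpha)\beta_n^{-\theta}]$. Therefore,
\[
\frac1n\log\beta_n\geq-D_\theta(\rho\|\sigma)+\frac{\lfloor n/k\rfloor}{64n}+\frac{\log(1-\alpha)}{n\theta}.
\]
We take the infimum over strategies, let $n\to\infty$, and then let $\theta\to0$. Note that $k$ does not depend on $\theta$.
\end{IEEEproof}

\subsection{Discussion of the Lower Bound}

Lemma \ref{l:loss} does not say that $k$ copies cannot be stored in a small quantum memory with the help of classical data. Its point is narrower. If little divergence is lost, then the rotated states $\varsigma^{\ii t/2}\omega\,\varsigma^{-\ii t/2}$ can be approximately recovered from outputs whose classical part does not depend on $t$. The quantum register must then hold about $\sqrt k$ distinguishable positions by itself.

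Since the lemma allows an arbitrary side input, it also applies to networks. Suppose that $n$ sensors hold one copy each and form a rooted tree, in which every node has at most $\ell$ immediate predecessors. Each node processes its copy and its incoming messages, and sends on a $d$-dimensional quantum system, together with any finite amount of classical data. The root makes the decision.

\begin{Corollary}
On any sequence of such trees, the error exponent of any admissible strategy is at least $-D+c/(\ell d^2)$.
\end{Corollary}

\begin{IEEEproof}
Let $k$ be as in Proposition \ref{p:lower}. Repeatedly remove a minimal remaining subtree with at least $k$ nodes, until fewer than $k$ nodes are left. Each piece has at most $\ell k$ nodes, so there are at least $(n-k)/(\ell k)$ pieces. Each piece acts on the tensor product of its own copies and the messages from earlier pieces, and has a $d$-block output. By Lemma \ref{l:loss}, it loses at least $1/64$ of the total divergence $nD_\theta(\rho\|\sigma)$. We conclude as in Proposition \ref{p:lower}.
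\end{IEEEproof}

\section{Conclusion}\label{s:concl}

We have studied the Neyman-Pearson error exponent of a detector with a bounded quantum memory. When the relative entropy is finite, a finite memory attains the quantum Stein exponent iff the two states commute. Otherwise, the shortfall with a $d$-dimensional memory is $d^{-2+o(1)}$, so that each additional qubit asymptotically divides it by four. Unlimited classical memory does not improve this rate over what $O(\log\log n)$ bits achieve.

Our two bounds differ by a factor of $(\log d)^5$, and we have not determined whether any logarithmic factor is needed. The constants depend on the states, and our results do not address a dimension $r$ that grows with $d$. Finally, the counter is centered on the behavior of the copies under $H_0$, which is specific to the Neyman-Pearson criterion. The memory needed to approach the optimal Bayesian error exponent remains to be found.

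\appendix

\subsection{Proof of Lemma \ref{l:ideal}}

Let $\tau_i$ be the state of the pointer after step $i$, averaged over the outcomes. Since no outcome is fed back, $\tau_i$ is the partial trace of $V_i(\tau_{i-1}\otimes\rho)V_i^\dagger$ over the copy.

For a bounded function $F$, we have $V_i^\dagger F(Q)V_i=\sum_xF(Q+s_x)\otimes\proj x$. Thus, $Q_i$ is distributed as a random walk that starts from a Gaussian with mean zero and variance $b$, and has steps $s_x$ with probabilities $\langle x|\rho|x\rangle$. The steps are bounded and have mean $\tr\rho L=0$. Hence, $Q_i$ is centered and sub-Gaussian, with variance parameter $b+i\|L\|^2$. This proves part (ii), the bound on $Q_i$ in part (i), and $\E[Q_i^2]\leq C(b+i)$.

Let $A=\sum_aaE_a$ be the spectral decomposition of $A$. We have
\[
V_i^\dagger F(P)V_i=U^\dagger\Big(\sum_aF(P+\gamma_ia)\otimes E_a\Big)U .
\]
We may therefore realize the $P_i$ as a Markov chain $P_i=P_{i-1}+\gamma_ia_i$. Here, $P_0$ is Gaussian with mean zero and variance $1/(4b)$. Given $P_{i-1}=p$, the variable $a_i$ equals $a$ with probability $\tr(E_ae^{-\ii pL}\rho\,e^{\ii pL})$. In particular, it has mean $f(p)$, and $|a_i|\leq\|A\|$.

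Let $i^*$ be the first index with $|P_i|>p_0$, and let $Z_i=(b+i)P_i$. Then
\[
Z_i=\big[(b+i)P_{i-1}+f(P_{i-1})\big]+\big[a_i-f(P_{i-1})\big].
\]
On the event $\{i^*\geq i\}$, Eq.\ \eqref{eq:drift} shows that the first bracket has magnitude at most $|Z_{i-1}|$. The second bracket has conditional mean zero. By Hoeffding's lemma and induction, for every real $\xi$,
\[
\E\big[\cosh(\xi Z_i)\,;\,i^*\geq i\big]\leq\exp\big(\xi^2(b/8+i\|A\|^2/2)\big)\leq e^{C_1\xi^2(b+i)},
\]
where $C_1$ does not depend on $\kappa$. Optimizing over $\xi$, we get, for $u>0$,
\[
\P\big(|P_i|>u,\ i^*\geq i\big)\leq2e^{-u^2(b+i)/(4C_1)} .
\]
Taking $u=p_0$ and summing over $i$ gives $\P(i^*\leq k)\leq k^{-20}$, for large $\kappa$. This completes part (i). Integrating over $u$ gives
\[
\E\big[\min(P_i^2,1)\big]\leq\frac{8C_1}{b+i}+k^{-20}\leq\frac C{b+i},\qquad 0\leq i\leq k .
\]

For part (iii), let $\varrho=\tau_{i-1}\otimes\rho$ and $X=V_i-I$, and let $K$ act on the copy. The positive operators $K$ and $\varrho$ commute, and $X+X^\dagger=-X^\dagger X$. Therefore,
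\begin{align*}
\E_0[K(y_i)]-\tr\rho K
&=\tr[\varrho X^\dagger KX]+\tr[\varrho K(X+X^\dagger)]\\
&=\tr[\varrho X^\dagger KX]-\tr[\varrho KX^\dagger X]\ \leq\ \|K\|\,\|X\varrho^{1/2}\|_2^2 .
\end{align*}
Writing $X=(R_i-I)U+(U-I)$, we obtain
\[
\|X\varrho^{1/2}\|_2^2\leq2\gamma_i^2\|A\|^2\,\E[Q_i^2]+2\,\E\big[\min(\|L\|^2P_{i-1}^2,4)\big]\leq\frac C{b+i}.
\]
We sum over $i$ and use \eqref{eq:K}.

\subsection{Proof of Lemma \ref{l:shift}}

If $s\in h\Z$, we use the exact shift. Otherwise, let $T=2\pi/h$, and choose $\varphi\in(0,\pi)$ so that $e^{2\ii\varphi}=e^{\ii sT}$. Consider the Blaschke factor
\[
\Theta(p)=\frac{1+e^{2\pi p}e^{\ii\varphi}}{1+e^{2\pi p}e^{-\ii\varphi}} .
\]
Its poles have imaginary parts in $(1/2,1)+\Z$, so it is analytic in a slightly wider strip than $0\leq\operatorname{Im}p\leq1/2$. On both edges of the latter strip, $e^{2\pi p}$ is real, and so $|\Theta(p)|=1$. Furthermore,
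\begin{equation}\label{eq:tails}
|\Theta(p)-1|\leq4e^{2\pi\operatorname{Re}p}\ \ (\operatorname{Re}p\leq-1),\qquad
|e^{-2\ii\varphi}\Theta(p)-1|\leq4e^{-2\pi\operatorname{Re}p}\ \ (\operatorname{Re}p\geq1).
\end{equation}
Define
\[
u(p)=e^{-\ii sp}\prod_{l\geq0}\Theta\big(p-(l+\tfrac12)T\big)\prod_{l<0}e^{-2\ii\varphi}\,\Theta\big(p-(l+\tfrac12)T\big).
\]
By \eqref{eq:tails}, the products converge locally uniformly. Replacing $p$ by $p+T$ multiplies the first factor by $e^{-\ii sT}$, and the two products together by $e^{2\ii\varphi}$. Thus, $u$ is analytic with period $T$, and has an expansion $u(p)=\sum_jc_je^{-\ii jhp}$ that converges absolutely on the closed strip.

The two convolutions in part (i) have symbols $u(p)$ and $u(p+\ii/2)$, for real $p$. These have constant moduli $1$ and $e^{s/2}$, which proves part (i). For $p\in[-2,2]$, all factors in the products have modulus one, and by \eqref{eq:tails} their distances from $1$ add up to at most $C'e^{-\pi T}$. This proves part (ii).

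\subsection{Proof of Lemma \ref{l:finite}}

Fix a Schwartz function $\eta$ whose Fourier transform $\hat\eta$ takes values in $[0,1]$, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. Define $J:L^2(\Real)\to\ell^2(\Z)$ by $(J\psi)_j=\sqrt h\,(\eta*\psi)(jh)$. By the sampling theorem, $J^\dagger J=\hat\eta(P)^2$, so that $J$ is a contraction. We need three properties, which also hold after tensoring with an auxiliary space.

First, Lemma \ref{l:shift}(ii) and $h=1/\log k$ give
\begin{equation}\label{eq:J1}
\|U_xJ-Je^{-\ii s_xP}\|\leq Ck^{-10}.
\end{equation}
Second, suppose that $|a|\leq1/2$. If the momentum of $\psi$ is confined to $[-1/2,1/2]$, then $J$ simply samples both $\psi$ and $e^{\ii aQ}\psi$. Hence, for every $\psi$,
\begin{equation}\label{eq:J2}
\|(e^{\ii a\hat Q}J-Je^{\ii aQ})\psi\|\leq2\,\|\mathbf 1\{|P|>1/2\}\psi\| .
\end{equation}
Third, the squared Hilbert-Schmidt norm of $(I-\Pi)J\,\mathbf 1\{|Q|\leq W/2\}$ equals
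\[
\sum_{|jh|>W}h\int_{|q|\leq W/2}|\eta(jh-q)|^2\ud q,
\]
which decays faster than any power of $W$. Hence, for unit vectors $\psi$,
\begin{equation}\label{eq:J3}
\|(I-\Pi)J\psi\|\leq\|\mathbf 1\{|Q|>W/2\}\psi\|+Ck^{-10}.
\end{equation}

Consider the initial state. The momentum density of $\psi_0$ is proportional to $e^{-2bp^2}$. By Poisson summation, the sequence $(\sqrt h\,\psi_0(jh))_j$ is within $Ce^{-b}\leq Ck^{-10}$ of $J\psi_0$. Together with \eqref{eq:J3} and Lemma \ref{l:ideal}(i), this shows that $\|\phi_0-J\psi_0\|\leq Ck^{-10}$, and that the normalization of $\phi_0$ tends to one. By symmetry and convexity, $c_0\geq1$. Completing the square, we also get
\[
c_0\leq2\sum_jh\,\psi_0(jh)^2e^{jh}=2e^{b/2}\sum_jh\,\psi_0(jh-b)^2\leq4e^{b/2}.
\]

Now purify the $k$ copies of $\rho$, and postpone the measurements of the $y_i$ to the end. Let $\Psi_i$ be the joint state vector after $i$ steps with the ideal pointer. Let $\Phi_i$ be the unnormalized vector after $i$ steps with the finite pointer, on the branch with no alarm. With $\tilde U=\sum_xU_x\otimes\proj x$, we have
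\[
\Psi_i=R_iU\Psi_{i-1},\qquad\Phi_i=\Pi\hat R_i\tilde U\Phi_{i-1}.
\]
It follows that
\begin{align*}
\|\Phi_i-J\Psi_i\|\leq\ &\|\Phi_{i-1}-J\Psi_{i-1}\|+\|\tilde UJ-JU\|\\
&+\|(\hat R_iJ-JR_i)U\Psi_{i-1}\|+\|(I-\Pi)J\Psi_i\| .
\end{align*}
For large $k$, we have $\gamma_i\|A\|\leq1/2$, and $U$ does not change the momentum. By \eqref{eq:J1}-\eqref{eq:J3} and Lemma \ref{l:ideal}(i), each of the last three terms is at most $Ck^{-10}$. Therefore,
\[
\|\Phi_k-J\Psi_k\|\leq Ck^{-9},\qquad\text{and also}\qquad\|(I-J^\dagger J)\Psi_k\|\leq k^{-10}.
\]

Thus, any operator $F$ on the copies satisfies
\[
|\langle\Phi_k|F|\Phi_k\rangle-\langle\Psi_k|F|\Psi_k\rangle|\leq Ck^{-9}\|F\| .
\]
Taking $F=I$ gives the bound on $\P_0(\mathcal G)$. Taking $F$ to be the sum of $K$ over the copies, and using Lemma \ref{l:ideal}(iii), gives the bound on $\E_0[\sum_iK(y_i);\mathcal G]$.

Finally, let $\xi=k^{-2}$. The same estimates and \eqref{eq:J2} show that
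\[
\big|\E_0[e^{\ii\xi q};\mathcal G]-\E[e^{\ii\xi Q_k}]\big|\leq Ck^{-9}.
\]
We take imaginary parts, divide by $\xi$, and use $|\sin u-u|\leq|u|^3/6$. By Lemma \ref{l:ideal}(ii),
\[
|\E_0[q\,;\mathcal G]|\leq Ck^{-7}+C\xi^2\big(W^3+k^{3/2}\big),
\]
which is less than $1$ for large $k$.

\begin{thebibliography}{99}

\bibitem{Hel} C.~W. Helstrom, \emph{Quantum Detection and Estimation Theory}. New York: Academic Press, 1976.

\bibitem{HP} F.~Hiai and D.~Petz, ``The proper formula for relative entropy and its asymptotics in quantum probability,'' \emph{Commun. Math. Phys.}, vol.~143, pp. 99--114, 1991.

\bibitem{ON} T.~Ogawa and H.~Nagaoka, ``Strong converse and Stein's lemma in quantum hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, pp. 2428--2433, 2000.

\bibitem{Hay09} M.~Hayashi, ``Discrimination of two channels by adaptive methods and its application to quantum system,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp. 3807--3820, 2009.

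\bibitem{Petz} D.~Petz, ``Sufficient subalgebras and the relative entropy of states of a von Neumann algebra,'' \emph{Commun. Math. Phys.}, vol.~105, pp. 123--131, 1986.

\bibitem{BFT} M.~Berta, O.~Fawzi, and M.~Tomamichel, ``On variational expressions for quantum relative entropies,'' \emph{Lett. Math. Phys.}, vol.~107, pp. 2239--2265, 2017.

\bibitem{BCZ} R.~Blume-Kohout, S.~Croke, and M.~Zwolak, ``Quantum data gathering,'' \emph{Sci. Rep.}, vol.~3, art. 1800, 2013.

\bibitem{Hay01} M.~Hayashi, ``Asymptotics of quantum relative entropy from a representation theoretical viewpoint,'' \emph{J. Phys. A}, vol.~34, pp. 3413--3419, 2001.

\bibitem{BCH} D.~Bacon, I.~L. Chuang, and A.~W. Harrow, ``Efficient quantum circuits for Schur and Clebsch-Gordan transforms,'' \emph{Phys. Rev. Lett.}, vol.~97, art. 170502, 2006.

\bibitem{CM} E.~Cervero and L.~Man\v{c}inska, ``Weak Schur sampling with logarithmic quantum memory,'' arXiv preprint, 2023.

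\bibitem{CCHL} S.~Chen, J.~Cotler, H.-Y. Huang, and J.~Li, ``Exponential separations between learning with and without quantum memory,'' in \emph{Proc. IEEE Symp. Foundations of Computer Science}, 2021.

\bibitem{TTW} W.~P. Tay, J.~N. Tsitsiklis, and M.~Z. Win, ``Data fusion trees for detection: Does architecture matter?'' \emph{IEEE Trans. Inf. Theory}, vol.~54, pp. 4155--4168, 2008.

\bibitem{vN} J.~von Neumann, \emph{Mathematical Foundations of Quantum Mechanics}. Princeton, NJ: Princeton Univ. Press, 1955.

\bibitem{Llo} S.~Lloyd, ``Coherent quantum feedback,'' \emph{Phys. Rev. A}, vol.~62, art. 022108, 2000.

\bibitem{RM} H.~Robbins and S.~Monro, ``A stochastic approximation method,'' \emph{Ann. Math. Statist.}, vol.~22, pp. 400--407, 1951.

\bibitem{LVKL} T.~I. Laakso, V.~V\"alim\"aki, M.~Karjalainen, and U.~K. Laine, ``Splitting the unit delay,'' \emph{IEEE Signal Process. Mag.}, vol.~13, no.~1, pp. 30--60, 1996.

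\bibitem{Bei} S.~Beigi, ``Sandwiched R\'enyi divergence satisfies data processing inequality,'' \emph{J. Math. Phys.}, vol.~54, art. 122202, 2013.

\bibitem{Wil} M.~M. Wilde, ``Recoverability in quantum information theory,'' \emph{Proc. R. Soc. A}, vol.~471, art. 20150338, 2015.

\bibitem{JRSWW} M.~Junge, R.~Renner, D.~Sutter, M.~M. Wilde, and A.~Winter, ``Universal recovery maps and approximate sufficiency of quantum relative entropy,'' \emph{Ann. Henri Poincar\'e}, vol.~19, pp. 2955--2978, 2018.

\bibitem{YCH} Y.~Yang, G.~Chiribella, and M.~Hayashi, ``Quantum stopwatch: How to store time in a quantum memory,'' \emph{Proc. R. Soc. A}, vol.~474, art. 20170773, 2018.

\bibitem{MDSFT} M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr, and M.~Tomamichel, ``On quantum R\'enyi entropies: A new generalization and some properties,'' \emph{J. Math. Phys.}, vol.~54, art. 122203, 2013.

\bibitem{WWY} M.~M. Wilde, A.~Winter, and D.~Yang, ``Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy,'' \emph{Commun. Math. Phys.}, vol.~331, pp. 593--622, 2014.

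\bibitem{Hir} I.~I. Hirschman, ``A convexity theorem for certain groups of transformations,'' \emph{J. Analyse Math.}, vol.~2, pp. 209--218, 1952.

\end{thebibliography}

\end{document}
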